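\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\fM{\mathfrak{M}}
\def\fs{\mathfrak{s}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\gl{\mathrm{gl}}
\def\sll{\mathrm{sl}}
\def\so{\mathrm{so}}
\def\spp{\mathrm{sp}}
\def\Hol{\mathrm{Hol}}
\def\Ad{\mathrm{Ad}}
\def\id{\mathrm{id}}
\def\reg{\mathrm{reg}}
\def\red{\mathrm{red}}
\def\tr{\operatorname{tr}}
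\def\diag{\operatorname{diag}}
\def\git{/\!\!/}
\def\vp{\varphi}
\def\pa{\partial}

\begin{document}

\begin{center}
{\Large\bf Multi-Hamiltonian structures of holomorphic\\[2pt] spin Sutherland models: existence and sharp bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
The holomorphic spin Sutherland hierarchy of $\GL(n,\C)$ is known to be bi-Hamiltonian. We show that it is tri-Hamiltonian, and that for every $n\geq 2$ its Lenard recursion cannot be continued: no holomorphic Poisson bracket compatible with the canonical one shifts the Hamiltonians by three or more steps. We also settle the corresponding problem for the simple Lie algebras of rank at least two. A non-trivial Lenard recursion exists precisely in types $B$, $C$ and $D$, where we construct the second bracket and determine all recursion operators.
\end{abstract}

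{\linespread{0.8}\tableofcontents}

\newpage
\section{Introduction}

Since the work of Magri \cite{M}, compatible Poisson brackets have been among the basic tools for producing and explaining integrability. When a family of models turns out to have a second bracket, it is natural to ask how many further brackets it has, and for which Lie algebras they exist. Much is known about these questions for Toda lattices \cite{Dam,LP,OR,Sur}. For the rational Calogero--Moser model, the second bracket was derived by reduction in \cite{Bar}, where the extension to trigonometric models and to simple Lie algebras was proposed as a problem. Feh\'er found bi-Hamiltonian structures for the real \cite{FeNon,FeLMP} and the holomorphic \cite{FeAHP} spin Sutherland models based on $n\times n$ matrices. He later treated models with two spins, noting that his construction is specific to the general linear group \cite[Section 1]{FeTwo}. Compatible brackets of another kind, on phase spaces that contain additional vector spins, appear in \cite{FF}.

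Here we answer both questions for the holomorphic spin Sutherland hierarchy. Let $G$ be $\GL(n,\C)$ or a simply connected complex simple Lie group, with Lie algebra $\cG$, maximal torus $G_0$ and Cartan subalgebra $\cG_0$. The hierarchy consists of the equations
\be\label{I1}
\dot Q=(dH(L))_0\,Q,\qquad \dot L=[\cR(Q)\,dH(L),L],\qquad H\in\C[\cG]^G .
\ee
In these equations $Q\in G_0$ is regular, $L\in\cG$ matters up to conjugation by $G_0$, and the subscript $0$ denotes the projection onto $\cG_0$. The dynamical $r$-matrix $\cR(Q)$ is zero on $\cG_0$, and on the sum $\cG_\perp$ of the root spaces it is
\be
\cR(Q)=\tfrac12(\Ad_Q+\id)(\Ad_Q-\id)^{-1}.
\ee
The quadratic invariant gives the spin Sutherland model itself. The equations \eqref{I1} arise from free motion on $\fM=T^*G$ by taking the quotient by conjugations, and are therefore Hamiltonian for the reduced canonical bracket $\{\ ,\ \}_1$ (see \cite{LX,Res}).

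For $G=\GL(n,\C)$ and $H_m=\frac1m\tr L^m$, the main result of \cite{FeAHP} is a second reduced Poisson bracket, compatible with the first, that satisfies $\{\,\cdot\,,H_m\}_2=\{\,\cdot\,,H_{m+1}\}_1$. More generally, given a polynomial $\vp(\lambda)=\sum_k\kappa_k\lambda^k$, one may look for a Poisson bracket obeying
\be\label{I2}
\{\,\cdot\,,H_m\}_*=\sum_k\kappa_k\{\,\cdot\,,H_{m+k}\}_1,\qquad m\geq 1 .
\ee
We shall prove that, \emph{for $n\geq2$, a holomorphic Poisson bracket on the reduced space that is compatible with $\{\ ,\ \}_1$ and obeys \eqref{I2} exists if and only if $\deg\vp\leq2$}. The brackets that we construct depend linearly on $\vp$, so the hierarchy is tri-Hamiltonian. For simple $\cG$ of rank at least two we allow a Lenard recursion between arbitrary invariant polynomials, and prove that \emph{a non-trivial recursion exists if and only if $\cG$ is orthogonal or symplectic}.

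The brackets are constructed in Theorem \ref{Th:exist}, and their reduced form is given by Theorem \ref{Th:red}, which contains the main theorem of \cite{FeAHP} as the case $\deg\vp\leq1$. This part combines \cite{FeAHP} with two known ideas. The first is that $L\mapsto L^{-1}$ turns a linear bracket into a cubic one. The cubic $r$-matrix bracket of \cite{LP,OR} can be obtained in this way, and Feh\'er and Juh\'asz \cite{FJ} remarked that the same substitution can be made on the cotangent bundle of the general linear group. What we add is the compatibility of all three brackets on the invariant functions. The second idea is the restriction to the fixed points of a Poisson involution, used for Toda lattices in \cite{DF} and for spin Calogero--Moser systems in \cite{Li}.

The principal results are the converse statements, Theorem \ref{Th:gl} in Section \ref{sec:N} and Theorem \ref{Th:simple} in Section \ref{sec:S}, for which we know of no precedent. No ansatz is made for the unknown bracket. It need not be polynomial, descend from $\fM$, or be compatible with the second bracket. The case $n=2$ requires an additional argument, which is given in the appendix.

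\section{Tri-Hamiltonian hierarchy on the cotangent bundle}
\label{sec:E}

Fix a non-degenerate invariant symmetric bilinear form $\langle\ ,\ \rangle$ on $\cG$. For the classical matrix Lie algebras we take $\langle X,Y\rangle=\tr(XY)$. Right translations identify $T^*G$ with
\be
\fM=\{(g,L)\mid g\in G,\ L\in\cG\},
\ee
and $G$ acts on $\fM$ by conjugating both components. As in \cite{FeAHP}, the $\cG$-valued derivatives of a holomorphic function $F$ are defined by
\be
\left.\frac{d}{dt}\right|_{t=0}F(e^{tX}ge^{tX'},L+tY)=\langle\nabla_1F,X\rangle+\langle\nabla_1'F,X'\rangle+\langle d_2F,Y\rangle .
\ee
The differential of $F$ annihilates the tangent space of the orbit through $(g,L)$ if and only if
\be\label{inv}
\nabla_1'F-\nabla_1F=[L,d_2F].
\ee
The canonical Poisson bracket is
\be\label{PB1}
\{F,H\}_1=\langle\nabla_1F,d_2H\rangle-\langle\nabla_1H,d_2F\rangle+\langle L,[d_2F,d_2H]\rangle .
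\ee
We need the following result of \cite[Theorem 2.1 and Section 3]{FeAHP}. For $G=\GL(n,\C)$, put $\nabla_2F=L\,d_2F$ and $\nabla_2'F=(d_2F)L$. Then
\be\label{PB2}
2\{F,H\}_2=\langle\nabla_1F,\nabla_2H+\nabla_2'H\rangle-\langle\nabla_1H,\nabla_2F+\nabla_2'F\rangle
+\langle\nabla_2F,\nabla_2'H\rangle-\langle\nabla_2H,\nabla_2'F\rangle
\ee
defines a Poisson bracket on the algebra $\Hol(\fM)^G$ of invariant holomorphic functions.

To a polynomial $\vp(\lambda)=\kappa_0+\kappa_1\lambda+\kappa_2\lambda^2$ we attach the operator
\be
\Phi_L(X)=\kappa_0X+\tfrac12\kappa_1(LX+XL)+\kappa_2LXL .
\ee
It preserves $\gl(n,\C)$. If $\vp$ is even, then it also preserves $\so(n,\C)$ and $\spp(n,\C)$, where $n$ always denotes the size of the matrices. In these cases we set
\be\label{PBphi}
\{F,H\}_\vp=\langle DF,\Phi_L(d_2H)\rangle-\langle DH,\Phi_L(d_2F)\rangle,\qquad DF:=\tfrac12(\nabla_1F+\nabla_1'F).
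\ee
For invariant functions, \eqref{inv} gives $DF=\nabla_1F+\frac12[L,d_2F]$. Substituting this, one sees that \eqref{PBphi} equals \eqref{PB1} for $\vp(\lambda)=1$ and \eqref{PB2} for $\vp(\lambda)=\lambda$. The bracket belonging to $\vp(\lambda)=\lambda^2$ will be denoted $\{\ ,\ \}_3$. Numerical subscripts always refer to these three brackets.

\begin{theorem}\label{Th:exist}
The formula \eqref{PBphi} defines a Poisson bracket on $\Hol(\fM)^G$ in the following cases:
\begin{itemize}
\item[(i)] $\cG=\gl(n,\C)$ and $\vp$ is any polynomial of degree at most two;
\item[(ii)] $\cG$ is a simple Lie algebra $\so(n,\C)$ or $\spp(n,\C)$, and $\vp(\lambda)=\kappa_0+\kappa_2\lambda^2$.
\end{itemize}
Thus $\{\ ,\ \}_1$, $\{\ ,\ \}_2$, $\{\ ,\ \}_3$ are pairwise compatible in case (i), and $\{\ ,\ \}_1$, $\{\ ,\ \}_3$ are compatible in case (ii).
\end{theorem}

\begin{proof}
Applied to arbitrary functions, \eqref{PBphi} is a $G$ invariant bivector field on $\fM$. Hence it closes on $\Hol(\fM)^G$, and its Jacobiator is a trivector field. At a generic point, the differentials of the invariants span the space of covectors obeying \eqref{inv}. The Jacobi identity on $\Hol(\fM)^G$ is therefore equivalent to the following property.

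\smallskip
(J) \emph{On a dense open subset of $\fM$, the Jacobiator vanishes on all triples of covectors obeying \eqref{inv}.}
\smallskip

\noindent By continuity, the vanishing in (J) extends to every point whose orbit has maximal dimension.

(i) Consider the $G$ equivariant birational maps $(g,L)\mapsto(g,aL+b\mathbf 1_n)$, with $a\neq0$, and $(g,L)\mapsto(g,L^{-1})$. Under pull-back by these maps $DF$ is simply pulled back, while $X=d_2F$ turns into $aX$ and $-L^{-1}XL^{-1}$, respectively. Consequently they carry the bivector of $\vp$ to the bivector of
\be
a\,\vp\bigl((\lambda-b)/a\bigr)\qquad\text{and}\qquad-\lambda^2\vp(1/\lambda),
\ee
respectively, and they preserve (J). This is the action of the M\"obius group on the vector fields $\vp(\lambda)\pa_\lambda$ on the projective line. If $\kappa_1^2\neq4\kappa_0\kappa_2$, then the vector field has two distinct zeros, which can be moved to $0$ and $\infty$. So $\vp$ is equivalent to a multiple of $\lambda$, and (J) holds by the quoted result on \eqref{PB2}. Since the Jacobiator depends polynomially on the $\kappa_i$, (J) holds for all $\vp$.

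(ii) Property (J) is unaffected by passing to a covering group, so we may take $G$ to be $\mathrm{SO}(n,\C)$ or $\mathrm{Sp}(n,\C)$. Let $\dagger$ be the adjoint with respect to the defining bilinear form, and put $\tau X=-X^\dagger$. Then $G\times\cG$ is a component of the fixed point set of the involution
\be
(g,L)\mapsto\bigl((g^\dagger)^{-1},\tau L\bigr)
\ee
of $\GL(n,\C)\times\gl(n,\C)$. For even $\vp$ we have $\Phi_{\tau L}(\tau X)=\tau\Phi_L(X)$, and so the involution preserves the bivector \eqref{PBphi}.

Extend local functions $F,H$ on $G\times\cG$ to functions $\hat F,\hat H$ that are invariant under the involution. Along $G\times\cG$, the derivatives of $\hat F$ lie in $\cG$ and equal those of $F$. It follows that $\{\hat F,\hat H\}_\vp$ is an invariant extension of $\{F,H\}_\vp$, and the same is then true for the Jacobiator. It also follows that $\hat F$ satisfies \eqref{inv} at every point where $F$ does. Finally, a generic pair in $G\times\cG$ commutes only with scalar matrices: take $g\in G_0$ with distinct eigenvalues and $L$ with all root components non-zero. The $\GL(n,\C)$ orbit of such a pair has maximal dimension, and (J) follows from part (i).

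The compatibility statements hold because \eqref{PBphi} is linear in $\vp$.
\end{proof}

\begin{proposition}\label{Prop:rec}
Let $H_m=\frac1m\tr L^m$, where $m\geq1$ is arbitrary in case (i) and even in case (ii). For all $F\in\Hol(\fM)^G$ we have
\be
\{F,H_m\}_\vp=\langle\nabla_1F,\vp(L)L^{m-1}\rangle=\sum_k\kappa_k\{F,H_{m+k}\}_1 .
\ee
In particular $\{F,H_m\}_3=\{F,H_{m+2}\}_1$, and in case (i) this also equals $\{F,H_{m+1}\}_2$.
\end{proposition}

\begin{proof}
We have $DH_m=0$ and $\Phi_L(d_2H_m)=\vp(L)L^{m-1}$. The latter matrix commutes with $L$, so it is orthogonal to $DF-\nabla_1F=\frac12[L,d_2F]$.
\end{proof}

\section{The reduced tri-Hamiltonian hierarchy}
\label{sec:F}

Let $G_0^\reg$ be the set of regular elements of $G_0$. An invariant function $F$ is determined by its restriction $f$ to $G_0^\reg\times\cG$. Denote the algebra of these restrictions by $\Hol(\fM)_\red$, and define $\{f,h\}_\vp^\red$ as the restriction of $\{F,H\}_\vp$. The function $f$ has the $\cG_0$-valued derivative $\nabla_1f$ with respect to $Q$, and the $\cG$-valued derivative $d_2f$ with respect to $L$.

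\begin{theorem}\label{Th:red}
In both cases of Theorem \ref{Th:exist}, the formula
\be\label{red}
\{f,h\}_\vp^\red=\bigl\langle\nabla_1f-\cR(Q)[L,d_2f],\,\Phi_L(d_2h)\bigr\rangle-\bigl\langle\nabla_1h-\cR(Q)[L,d_2h],\,\Phi_L(d_2f)\bigr\rangle
\ee
gives a linear family of Poisson brackets on $\Hol(\fM)_\red$. The derivation $\{\,\cdot\,,h_m\}_\vp^\red$, where $h_m$ is the restriction of $H_m$, is induced by the vector field
\be\label{redvf}
\dot Q=\bigl(\vp(L)L^{m-1}\bigr)_0\,Q,\qquad\dot L=\bigl[\cR(Q)\bigl(\vp(L)L^{m-1}\bigr),L\bigr].
\ee
Hence the hierarchy \eqref{I1} is tri-Hamiltonian for $\gl(n,\C)$, and bi-Hamiltonian for $\so(n,\C)$ and $\spp(n,\C)$.
\end{theorem}

\begin{proof}
At $(Q,L)$ we have $d_2F=d_2f$, $(DF)_0=\nabla_1f$ and $\nabla_1'F=\Ad_Q^{-1}\nabla_1F$. The $\cG_\perp$ component of \eqref{inv} reads $(\Ad_Q^{-1}-\id)(\nabla_1F)_\perp=[L,d_2f]_\perp$. Therefore
\be
DF=\nabla_1f-\cR(Q)[L,d_2f],
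\ee
which proves \eqref{red}. With $Y=\vp(L)L^{m-1}$, the antisymmetry of $\cR(Q)$ gives
\be
\{f,h_m\}^\red_\vp=\langle DF,Y\rangle=\langle\nabla_1f,Y_0\rangle+\langle d_2f,[\cR(Q)Y,L]\rangle,
\ee
and this is \eqref{redvf}.
\end{proof}

\begin{remark}
In case (ii) the Sutherland flow itself, $\{\,\cdot\,,H_2\}_1$, is the first member of the Lenard chain. It is Hamiltonian also for $\vp(\lambda)=1+t\lambda^2$ with $t\neq 0$. The Hamiltonian is the multi-valued function $\frac1{2t}\log\det(\mathbf 1_n+tL^2)$, whose gradient is $\vp(L)^{-1}L$.
\end{remark}

\section{Non-existence of a fourth bracket}
\label{sec:N}

From now on, $G$ is $\GL(n,\C)$ with $n\geq2$, or a simply connected simple group of rank at least two. We put $r=\dim\cG_0$, and write $\Sigma$ for the root system and $W$ for the Weyl group. The reduced space $\fM_\red=\fM\git G$ is a normal affine variety whose algebra of holomorphic functions is $\Hol(\fM)^G$. By a \emph{bracket} on $\fM_\red$ we mean any holomorphic bivector field on its smooth locus. By normality, this is the same as an antisymmetric bi-derivation of the sheaf of holomorphic functions on $\fM_\red$.

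We shall work in the two charts
\be\label{charts}
(G_0^\reg\times\cG)\git G_0\to\fM_\red,\qquad(G\times\cG_0^\reg)\git G_0\to\fM_\red .
\ee
They are unramified $W$-coverings of the loci where $g$, respectively $L$, is regular semisimple. Every bracket lifts to both charts.

\begin{definition}\label{Def}
A \emph{Lenard partner} is a Poisson bracket $\{\ ,\ \}_*$ on $\fM_\red$ that is compatible with $\{\ ,\ \}_1$ and satisfies
\be
\{\,\cdot\,,I_a\}_*=\{\,\cdot\,,I_a^+\}_1,\qquad a=1,\dots,r,
\ee
for some algebraically independent $I_1,\dots,I_r\in\C[\cG]^G$ and some $I_1^+,\dots,I_r^+\in\C[\cG]^G$. Its \emph{recursion operator} is the $W$ equivariant rational map $N\colon\cG_0\to\mathrm{End}(\cG_0)$ determined by the equations $dI_a^+=dI_a\circ N$ on $\cG_0$. We call the recursion \emph{trivial} if $N$ is a constant multiple of the identity.
\end{definition}

For example, \eqref{I2} corresponds to $N=\diag(\vp(x_1),\dots,\vp(x_n))$, where the $x_i$ are the eigenvalues of $L$. Adding $t\{\ ,\ \}_1$ to a Lenard partner gives a Lenard partner with recursion operator $N+t$.

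Fix a Lenard partner. Choose a basis $e_1,\dots,e_r$ of $\cG_0$ with dual coordinates $x_1,\dots,x_r$, and regard the $x_i$ as functions on the second chart. By \eqref{PB1}, the vector field $\Theta_i=\{\,\cdot\,,x_i\}_1$ generates the left multiplication of $g$ by the one-parameter subgroup of $G_0$ whose generator is dual to $x_i$ under $\langle\ ,\ \rangle$. The chain rule gives
\be\label{NTheta}
\{\,\cdot\,,x_i\}_*=\sum_kN_{ik}(x)\,\Theta_k .
\ee

\begin{lemma}\label{Lem:closed}
The vector fields $\Theta_i$ preserve $\{\ ,\ \}_*$, and $\pa_lN_{ik}=\pa_kN_{il}$.
\end{lemma}

\begin{proof}
Let $\pi_1,\pi_*$ be the bivectors, and $X^1_f,X^*_f$ the Hamiltonian vector fields of a function $f$. Since $X_f^1+tX_f^*$ preserves $\pi_1+t\pi_*$, we have $\cL_{X^1_f}\pi_*=-\cL_{X^*_f}\pi_1$. For $f=x_i$ this says, up to a sign depending on conventions, that
\be
\cL_{\Theta_i}\pi_*=\sum_{k,l}\pa_lN_{ik}\,\Theta_k\wedge\Theta_l .
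\ee
The right-hand side is invariant under left multiplications by $G_0$. The average of the left-hand side over the maximal compact subgroup of $G_0$ is zero, because the average of $\pi_*$ is holomorphic and hence $G_0$ invariant. Thus both sides vanish. The $\Theta_k$ are generically independent, which gives the second claim.
\end{proof}

Our plan is to restrict the bracket to a subvariety associated with a single root $\alpha$. Let $S<G_0$ be the subtorus with Lie algebra $\fs=\ker\alpha$. Let $G_\alpha$ be its centralizer, whose Lie algebra is $\cG_\alpha=\fs\oplus\sll(2,\C)$. The proof of the next lemma adapts the description of the vector fields on toric varieties by Demazure roots (see \cite{Cox}).

\begin{lemma}\label{Lem:tang}
Suppose that $G\neq\GL(2,\C)$. Then every holomorphic vector field on $(G_0^\reg\times\cG)\git G_0$ is tangent to the images of $G_0^\reg\times\cG_\alpha$ and $G_0^\reg\times\cG_0$.
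\end{lemma}

\begin{proof}
Let $\xi_\beta$, $\beta\in\Sigma$, be the root components of $L$. Put $\Lambda=\{m\in\Z^\Sigma\mid\sum_\beta m_\beta\beta=0\}$, and let $\Lambda_+$ consist of the elements of $\Lambda$ with non-negative entries. The ideals of the two images are generated by some of the invariant monomials $\xi^m$, $m\in\Lambda_+$. For a vector field $X$, freeze $Q$ and $L_0$ and expand
\be
X(\xi^m)=\sum_{e\in\Lambda}\ell_e(m)\,\xi^{m+e},\qquad\text{where }\ell_e(m)=0\text{ unless }m+e\in\Lambda_+ .
\ee
By the Leibniz rule $\ell_e$ is additive, so it extends to a linear form on $\C^\Sigma$. We claim that each term of the expansion is induced by a $G_0$ invariant polynomial vector field on $\cG_\perp$. This is clear for $e\in\Lambda_+$.

Assume that $e_\beta<0$ and that $\ell_e$ is non-zero on $\Lambda$. Then $\ell_e$ vanishes on $\Lambda_+\cap\{m_\beta=0\}$. In an irreducible root system of rank at least two, every root is a sum of two roots, say $\beta=\gamma'+\gamma''$. Add the relation $(-\beta)+\gamma'+\gamma''=0$ to the relations $\gamma+(-\gamma)=0$ for $\gamma\neq\pm\beta$. The result is an element $m^\circ\in\Lambda_+$ whose only vanishing entry is $m^\circ_\beta$. Hence $\Lambda_+\cap\{m_\beta=0\}$ spans the hyperplane $m_\beta=0$ of $\Lambda\otimes\C$, and $\ell_e(m)=c\,m_\beta$ on $\Lambda$ with some $c\neq0$.

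Evaluating on the relation $\beta+(-\beta)=0$ shows that $e_\beta=-1$. No other entry $e_\gamma$ is negative, for otherwise $\ell_e$ would be a non-zero multiple of $m_\gamma$, whereas $\ell_e(m^\circ)=0$. So the term is induced by the invariant polynomial vector field $c\,(\xi^e\xi_\beta)\,\pa/\pa\xi_\beta$, and the claim is proved.

A $G_0$ invariant vector field is tangent to the fixed point set of every subgroup of $G_0$. The lemma follows, since $\cG_\alpha$ and $\cG_0$ are the fixed point sets of $S$ and $G_0$ in $\cG$.
\end{proof}

The group $S\times\SL(2,\C)$ is a finite cover of $G_\alpha$. Write the elements of $G_\alpha\times\cG_\alpha$ as $(sg',z+L')$, with $s\in S$, $z\in\fs$ and $(g',L')\in\SL(2,\C)\times\sll(2,\C)$. The conjugation invariants of $(g',L')$ are freely generated by
\be
p=\tr g',\qquad w=\tr(g'L'),\qquad\Delta=-4\det L' .
\ee
We thus obtain a map to $\fM_\red$ from the manifold $Z=S\times\fs\times\C^3$ with coordinates $(s,z,p,w,\Delta)$. On $Z$ we define
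\be
v=\tfrac14\Delta p^2-w^2,\qquad u=v-\Delta .
\ee
If $L'=\diag(\delta/2,-\delta/2)$ and $g'$ has diagonal entries $a,b$, then
\be\label{uv}
\Delta=\delta^2,\qquad p=a+b,\qquad w=\tfrac12\delta(a-b),\qquad v=\delta^2ab,\qquad u=\delta^2g'_{12}g'_{21}.
\ee

\begin{lemma}\label{Lem:Z}
Every Poisson bracket on $\fM_\red$ induces a holomorphic Poisson bracket on $Z$ for which $Z\to\fM_\red$ is a Poisson map. If $G\neq\GL(2,\C)$, then the hypersurface $u=0$ is a Poisson subvariety. For the canonical bracket, $u$ is a Casimir function.
\end{lemma}

\begin{proof}
For $\GL(2,\C)$ the map is a local biholomorphism, and the first claim is clear. In the other cases, the charts \eqref{charts} show that the map is an immersion wherever $g$ or $L$ is regular semisimple. Where $g$ is regular semisimple, Lemma \ref{Lem:tang} says that the local image is a Poisson subvariety. By continuity, the same holds where $L$ is regular semisimple. The remaining set is cut out by one condition on $(s,p)$ and another on $(z,\Delta)$. It has codimension two, so the bracket extends to $Z$ by Hartogs' theorem.

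By \eqref{uv}, the hypersurface $u=0$ is the closure of the set of points represented by pairs in $G_0^\reg\times\cG_0^\reg$. The second claim therefore also follows from Lemma \ref{Lem:tang}.

The moment map of the conjugation action is $\mu=L-\Ad_g^{-1}L$, and so $\langle\mu,\mu\rangle$ is a Casimir function of $\{\ ,\ \}_1$ on $\fM_\red$. On $Z$ it is a non-zero multiple of $\det(L'-g'^{-1}L'g')=u$.
\end{proof}

We call the coordinates $x_i$ \emph{adapted} to $\alpha$ if $\alpha=x_1-x_2$ and the reflection $s_\alpha$ exchanges $x_1$ and $x_2$ and fixes the other $x_i$. Then $\delta=x_1-x_2$, the coroot is $\alpha^\vee=e_1-e_2$, and $x_1+x_2,x_3,\dots,x_r$ are coordinates of $z$. Where $\delta ab\neq0$, introduce the local functions
\be
\theta_k=\bigl\langle\log s+\tfrac12\log(a/b)\,\alpha^\vee,\ e_k\bigr\rangle .
\ee
Then $(\theta,x,u)$ are local coordinates on $Z$, in which $\Theta_k=\pa/\pa\theta_k$. The functions $\theta_1+\theta_2,\theta_3,\dots,\theta_r$ depend only on $s$, while $\theta_1-\theta_2$ is a non-zero multiple of $\log(a/b)$.

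By \eqref{NTheta}, any two functions of $(x,u)$ Poisson commute. By Lemma \ref{Lem:closed}, the brackets of the coordinates do not depend on $\theta$. Hence $\{\theta_k,\,\cdot\,\}_*$ acts on the functions of $(x,u)$ as a vector field
\be
Y_k=\sum_iN_{ik}(x)\,\pa_i+c_k(x,u)\,\pa_u .
\ee
The Jacobi identity gives $[Y_k,Y_l]f=\{\{\theta_k,\theta_l\}_*,f\}_*=0$ for every $f(x,u)$, that is,
\be\label{flat}
[Y_k,Y_l]=0 .
\ee

\begin{lemma}\label{Lem:reg}
The recursion operator $N$ is polynomial. The functions $c_1,c_2$ are entire on $\cG_0\times\C$, and $s_\alpha$ exchanges them. Moreover,
\be\label{bdry}
(Y_1+Y_2)(u+\delta^2)=0\quad\text{at}\quad u=-\delta^2 .
\ee
\end{lemma}

\begin{proof}
First consider a holomorphic function on $Z$ that is annihilated by all the $\Theta_k$. It is independent of $s$, and for $\Delta v\neq0$ it is constant on the conic $\frac14\Delta p^2-w^2=v$. Its restriction to $p=0$ is then even in $w$, and $v=-w^2$ there. So it is an entire function of $z,\Delta,v$, or equivalently of $z,\delta^2,u$.

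Let $f$ be $\Delta$, $u$, or a coordinate of $z$. The vector field $X=\{\,\cdot\,,f\}_*=\sum_k(Y_kf)\Theta_k$ is holomorphic on $Z$. Applying it to $\theta_1+\theta_2,\theta_3,\dots,\theta_r$ shows that $(Y_1+Y_2)f,Y_3f,\dots,Y_rf$ are holomorphic on $Z$. Further, $Xa=\varepsilon a$ and $Xb=-\varepsilon b$, where $\varepsilon$ is a non-zero constant multiple of $(Y_1-Y_2)f$. From \eqref{uv} we get
\be
\frac{\varepsilon}{\delta}=\frac{Xp}{2w}=\frac{2\,Xw}{\Delta p}.
\ee
Thus $\varepsilon/\delta$ is holomorphic outside a set of codimension two, and hence on all of $Z$. By the first paragraph,
\be\label{entire}
(Y_1+Y_2)f,\quad\delta^{-1}(Y_1-Y_2)f,\quad Y_3f,\ \dots,\ Y_rf\quad\text{are entire in }z,\delta^2,u .
\ee

The choice $f=u$ gives the assertion on $c_1,c_2$. The other choices show that the $\fs$ component of $N$ is entire, and so is $\alpha(N\alpha^\vee)$. They also show that, for $e\in\fs$, the function $\alpha(Ne)$ can have a pole only along $\delta=0$. But Lemma \ref{Lem:closed} gives $\pa_{\alpha^\vee}\alpha(Ne)=\pa_e\alpha(N\alpha^\vee)$, which is entire, so there is no pole. Being entire and rational, $N$ is polynomial.

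Finally, both $v=u+\delta^2$ and $dv$ vanish at $p=w=0$, and $\theta_1+\theta_2$ is locally holomorphic there. So $\{\theta_1+\theta_2,v\}_*$ vanishes on this set, which is \eqref{bdry}.
\end{proof}

The obstruction is contained in the following proposition.

\begin{proposition}\label{Prop:key}
Suppose that, in coordinates adapted to some root, $Ne_1=\vp(x_1)e_1$ and $Ne_2=\vp(x_2)e_2$ with a polynomial $\vp$. Then $\deg\vp\leq2$.
\end{proposition}

\begin{proof}
Assume that $\vp$ is not constant. Fix $x_3,\dots,x_r$, and write $\vp_i=\vp(x_i)$ and $\vp_i'=\vp'(x_i)$. Adding $t\{\ ,\ \}_1$ to the bracket replaces $\vp$ by $\vp+t$ and, by Lemma \ref{Lem:Z}, leaves the $c_i$ unchanged. Requiring \eqref{flat} for all $t$, and using \eqref{bdry}, we obtain
\begin{gather}
\pa_1c_2=\pa_2c_1,\label{E1}\\
(\vp_1-\vp_2)\,\pa_1c_2=c_2\,\pa_uc_1-c_1\,\pa_uc_2,\label{E2}\\
c_1+c_2=-2\delta(\vp_1-\vp_2)\quad\text{at }u=-\delta^2 .\label{E3}
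\end{gather}
If $G\neq\GL(2,\C)$, then Lemma \ref{Lem:Z} also gives
\be\label{E4}
c_1=c_2=0\quad\text{at }u=0 .
\ee
For $\GL(2,\C)$, it is shown in the appendix that \eqref{E4} holds whenever $\deg\vp\geq3$. We may therefore assume \eqref{E4}.

By \eqref{E1} and \eqref{E4}, we can write $c_i=\pa_iU$ with $U=\sum_{j\geq1}u^jU_j(x_1,x_2)$, where the $U_j$ are entire and symmetric. The coefficient of $u$ in \eqref{E2} gives $\pa_1\pa_2U_1=0$, so $U_1=\psi(x_1)+\psi(x_2)$ for some $\psi$. Put $x_{1,2}=\sigma\pm\delta/2$ and expand \eqref{E3} in $\delta$:
\be
-\delta^2\bigl(2\psi'+\tfrac14\delta^2\psi'''\bigr)(\sigma)+\delta^4\frac{d}{d\sigma}U_2(\sigma,\sigma)
=-2\delta^2\vp'(\sigma)-\tfrac1{12}\delta^4\vp'''(\sigma)+O(\delta^6).
\ee
Hence $\psi'=\vp'$ and, after adding a constant to $U_2$,
\be\label{U2diag}
U_2(\sigma,\sigma)=\tfrac16\vp''(\sigma).
\ee
The coefficient of $u^2$ in \eqref{E2} now reads
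\be
(\vp_1-\vp_2)\,\pa_1\pa_2U_2=\vp_2'\,\pa_1U_2-\vp_1'\,\pa_2U_2,\qquad\text{that is,}\qquad\pa_1\pa_2\bigl((\vp_1-\vp_2)U_2\bigr)=0 .
\ee
Since $(\vp_1-\vp_2)U_2$ vanishes on the diagonal, it has the form $f(x_1)-f(x_2)$. By \eqref{U2diag}, $f'=\frac16\vp'\vp''$. We conclude that
\be
12\,(\vp_1-\vp_2)\,U_2=(\vp_1')^2-(\vp_2')^2 .
\ee
As $U_2$ is entire, $\vp'(x_1)^2=\vp'(x_2)^2$ whenever $\vp(x_1)=\vp(x_2)$. Let $k=\deg\vp$ and $\omega=e^{2\pi\mathrm i/k}$. The curve $\vp(x_1)=\vp(x_2)$ has a branch on which $x_1\to\infty$ and $x_2/x_1\to\omega$. Taking the limit along it gives $\omega^{2k-2}=1$. Thus $\omega^2=1$, and $k\leq2$.
\end{proof}

\begin{theorem}\label{Th:gl}
Let $G=\GL(n,\C)$ with $n\geq2$, and let $\vp$ be a polynomial. A Poisson bracket on $\fM_\red$ that is compatible with $\{\ ,\ \}_1$ and obeys \eqref{I2} exists if and only if $\deg\vp\leq2$. In particular, for no $k\geq3$ is there such a bracket with $\{\,\cdot\,,H_m\}_*=\{\,\cdot\,,H_{m+k}\}_1$ for all $m$.
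\end{theorem}

\begin{proof}
Existence is given by Theorem \ref{Th:exist} and Proposition \ref{Prop:rec}. Conversely, such a bracket is a Lenard partner with $I_a=H_a$ and $N=\diag(\vp(x_1),\dots,\vp(x_n))$. Apply Proposition \ref{Prop:key} to the root $x_1-x_2$.
\end{proof}

\section{The case of simple Lie algebras}
\label{sec:S}

Let $\cG$ now be simple, of rank $r\geq2$, so that $W$ acts irreducibly on $\cG_0$. For the recursion operator of a Lenard partner, put $\Gamma(y,y')=(\pa_yN)y'$, where $y,y'\in\cG_0$. Lemma \ref{Lem:closed} and the $x$ components of \eqref{flat} say that
\be\label{Gamma}
\Gamma(y,y')=\Gamma(y',y),\qquad\Gamma(Ny,y')=\Gamma(y,Ny').
\ee
In other words, $N$ is a Jacobian matrix whose Nijenhuis torsion vanishes. We first solve these equations. The use of functions of $N$ in the proof is a standard technique for Nijenhuis operators \cite{BKM}.

\begin{lemma}\label{Lem:sep}
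Let $N\colon\cG_0\to\mathrm{End}(\cG_0)$ be a $W$ equivariant polynomial map of degree $d\geq1$ that satisfies \eqref{Gamma}. Then there are linear coordinates in which
\be
N=\diag(\psi_1(x_1),\dots,\psi_r(x_r)),\qquad\deg\psi_i=d,
\ee
and $W$ permutes the coordinate axes.
\end{lemma}

\begin{proof}
The homogeneous part $M$ of degree $d$ of $N$ is equivariant and satisfies \eqref{Gamma}. Call a matrix function $A$ \emph{closed} if $(\pa_yA)y'$ is symmetric in $y,y'$. All powers of $M$ are closed. Indeed, with $\Gamma$ formed from $M$,
\be
(\pa_yM^{k+1})y'=\Gamma(y,M^ky')+M(\pa_yM^k)y',
\ee
where the first term is symmetric by \eqref{Gamma} and the second by induction. If $A$ is closed and $\pa_xA=jA$, where $\pa_x$ is the Euler derivative, then
\be\label{euler}
\pa_y(Ax)=Ay+(\pa_xA)y=(j+1)Ay .
\ee

\emph{Step 1: $M$ is not nilpotent.} Suppose that $M^k\neq0$ and $M^{k+1}=0$. By \eqref{euler}, the vector field $V=M^kx$ is non-zero and satisfies $\pa_VV=(kd+1)M^{2k}x=0$. Hence $V(x+tV(x))=V(x)$ for all $t$. Equivariance implies that $\alpha(V)$ vanishes on $\ker\alpha$, for every root $\alpha$. If $\alpha(V(x))\neq0$, then the line $x+tV(x)$ meets $\ker\alpha$, which is a contradiction. So $\alpha(V)=0$ for all $\alpha$, contradicting $V\neq0$.

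\emph{Step 2: $M$ is diagonal in a constant basis.} Consider the Zariski open, $W$ stable set on which both the number of distinct eigenvalues of $M$ and the number of distinct non-zero ones are maximal. It is connected, and the eigenvalues are locally holomorphic on it. Near one of its points, choose a non-zero eigenvalue $\mu$. Let $f(\zeta)$ be a branch of $\zeta^{-1/d}$ near $\mu$, and zero near the other eigenvalues. By Runge's theorem $f(M)$ is a locally uniform limit of polynomials in $M$, so it is closed. Also $\pa_xf(M)=d\cdot Mf'(M)=-f(M)$. By \eqref{euler}, the vector
\be
y_\mu=f(M)x
\ee
is \emph{constant}.

This vector lies in the generalized eigenspace of $\mu$, on which $f(M)$ is invertible. The spectral projector $\Pi$ onto this space is closed and satisfies $\pa_x\Pi=0$. So \eqref{euler} gives $\pa_y(\Pi x)=\Pi y$, which shows that $\Pi x$ does not vanish identically. Therefore $y_\mu\neq0$.

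The lines $\C y_\mu$ do not depend on the chosen branches, and they are linearly independent. The set of these lines is locally constant, hence constant, and $W$ permutes it by equivariance. It is non-empty by Step 1, so by irreducibility it has $r$ elements. Thus $M$ is diagonal in the basis $y_\mu$, with non-zero entries. Closedness forces $M=\diag(\gamma_1x_1^d,\dots,\gamma_rx_r^d)$ with all $\gamma_i\neq0$.

\emph{Step 3: the lower order terms.} Let $\psi_i(x_i)$ be the restriction of $N_{ii}$ to the $i$th axis, and put $E=N-\diag(\psi_i(x_i))$. Then $E$ is closed and has degree less than $d$. Suppose that $E\neq0$, and let $E'$ be its top homogeneous part. For $i\neq j$, the $i$th component of $\Gamma(Ne_j,e_i)=\Gamma(e_j,Ne_i)$ reads
\be
(\psi_j-\psi_i)\,\pa_iE_{ij}+\psi_i'\,E_{ij}+(\text{terms of the form }E\,\pa E)=0 .
\ee
Its part of degree $d+\deg E-1$ says that $E'_{ij}/(\gamma_jx_j^d-\gamma_ix_i^d)$ is independent of $x_i$. As $\deg E'<d$, this forces $E'_{ij}=0$. By closedness $E'_{ii}$ then depends only on $x_i$, and it vanishes on the $i$th axis. Hence $E'=0$, a contradiction.
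\end{proof}

\begin{theorem}\label{Th:simple}
Let $\cG$ be a complex simple Lie algebra of rank $r\geq2$. A Lenard partner with non-trivial recursion exists if and only if $\cG$ is of type $B_r$, $C_r$ or $D_r$, including $A_3=D_3$. More precisely, the non-trivial recursion operators are exactly those of the form
\be\label{Nfinal}
N=\diag(\kappa_0+\kappa_2x_1^2,\dots,\kappa_0+\kappa_2x_r^2),\qquad\kappa_2\neq0,
\ee
for some identification of $\cG$ with $\so(n,\C)$ or $\spp(n,\C)$. Here $\pm x_1,\dots,\pm x_r$ are the eigenvalues of $L$, apart from an additional zero if $n$ is odd.
\end{theorem}

\begin{proof}
The operators \eqref{Nfinal} occur by Theorem \ref{Th:exist} and Proposition \ref{Prop:rec}, with $I_a=H_{2a}$.

Conversely, $N$ is polynomial by Lemma \ref{Lem:reg}. If it is constant, then it is scalar by Schur's lemma. Otherwise Lemma \ref{Lem:sep} applies. The group $W$ is irreducible and generated by reflections, so some reflection $s_\alpha$ moves an axis. Since $s_\alpha$ has a single eigenvalue $-1$, it exchanges two axes and fixes the other axes pointwise. After reordering and rescaling, the coordinates are adapted to $\alpha$. Equivariance gives $\psi_1=\psi_2$, and Proposition \ref{Prop:key} gives $d\leq2$.

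The polynomial $\tr N=\sum_i\psi_i(x_i)$ is $W$ invariant, so it has no linear term. Hence $d=2$ and no $\psi_i$ has a linear term. Moreover, $N(0)$ is scalar by Schur's lemma. Rescaling the coordinates again, we arrive at \eqref{Nfinal}.

By equivariance $W$ permutes the functions $x_i^2$, so it acts by signed permutations. Its reflections therefore have the form $x_i\leftrightarrow\pm x_j$ or $x_i\mapsto-x_i$. By irreducibility, after changing the signs of some coordinates, $W$ contains all permutations and at least one further reflection. So $W$ is the standard Weyl group of type $B_r$ or $D_r$. Up to a common factor, $\Sigma$ is then the standard root system $B_r$, $C_r$ or $D_r$ in the coordinates $x_i$. This provides the required identification of $\cG$.
\end{proof}

\begin{remark}
The assumption $r\geq2$ is necessary. For $G=\SL(2,\C)$ the reduced space is $\C^3$, with coordinates $p,w,\Delta$. The canonical bracket has the Casimir function $u$, and $\{\,\cdot\,,\Delta\}_1$ is a constant multiple of $2w\pa_p+\frac12\Delta p\,\pa_w$. So $\{f,h\}_1$ is a constant multiple of the Jacobian determinant of $(f,h,u)$. Replacing $u$ by $\Delta^ku$ produces infinitely many pairwise compatible Poisson brackets, for which the Hamiltonian vector field of $\Delta$ is $\Delta^k\{\,\cdot\,,\Delta\}_1$.
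\end{remark}

\section{Conclusion}

We have extended the bi-Hamiltonian structure of \cite{FeAHP} to a tri-Hamiltonian one, and to a bi-Hamiltonian structure for the orthogonal and symplectic Lie algebras. All these brackets are given by the single formula \eqref{red}. Theorems \ref{Th:gl} and \ref{Th:simple} show that neither extension can be carried further. The recursion \eqref{I2} stops at $\deg\vp=2$. There is no non-trivial Lenard recursion for $A_2$, for $A_r$ with $r\geq4$, or for any of the five exceptional Lie algebras.

These theorems determine the possible recursions, but not all the brackets that realize them. For example, adding the wedge product of two Hamiltonian vector fields of the hierarchy to the canonical bivector gives another Lenard partner with $N=\id$. It would be interesting to describe this freedom completely. Our non-existence proofs also use that the bracket is holomorphic on the whole reduced space, so they do not exclude brackets that have poles, or that live only on a single symplectic leaf or on a real form. Finally, the elliptic problem raised in \cite{FeAHP} is not addressed here.

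\appendix

\section{The case $n=2$}

For $G=\GL(2,\C)$, Lemma \ref{Lem:tang} is not available. To complete the proof of Proposition \ref{Prop:key}, we assume that $k=\deg\vp\geq3$ and derive \eqref{E4}. As before, $x_{1,2}=\sigma\pm\delta/2$. We put $V=\vp_1\pa_1+\vp_2\pa_2$ and note that $\pa_\sigma=\pa_1+\pa_2$.

In the variables $x_1,x_2,v$ we have $Y_i=\vp_i\pa_i+b_i\pa_v$, where $b_1=c_1+2\delta\vp_1$ and $b_2=c_2-2\delta\vp_2$. By Lemma \ref{Lem:reg},
\be
b_1=2\delta\zeta+g_1v+O(v^2),\qquad b_2=-2\delta\zeta+g_2v+O(v^2).
\ee
Here $\zeta,g_1,g_2$ are entire functions of $x_1,x_2$, the function $\zeta$ is symmetric, and $x_1\leftrightarrow x_2$ exchanges $g_1$ and $g_2$. At $v=0$, the equation $[Y_1,Y_2]=0$ gives
\be
\zeta(g_1+g_2)=V\zeta+\zeta\,(\vp_1-\vp_2)/\delta .
\ee
Adding $t\{\ ,\ \}_1$ shifts both $\vp$ and $\zeta$ by $t$ and does not change the $g_i$. Therefore
\be\label{A1}
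g_1+g_2=\pa_\sigma\zeta+(\vp_1-\vp_2)/\delta,\qquad V\zeta=\zeta\,\pa_\sigma\zeta .
\ee
For $\zeta_0(\sigma)=\zeta(\sigma,\sigma)$, the second equation gives $(\vp-\zeta_0)\zeta_0'=0$. So either $\zeta_0=\vp$ or $\zeta_0$ is constant.

\medskip
\emph{If $\zeta_0=\vp$, then \eqref{E4} holds.} In this case $\zeta=\vp(\sigma)+O(\delta^2)$, and \eqref{A1} gives $g_i=\vp'(\sigma)+O(\delta)$. At $u=0$, that is, at $v=\delta^2$, we find
\be
c_1=2\delta(\zeta-\vp_1)+g_1\delta^2+O(\delta^4)=O(\delta^3),\qquad\pa_uc_1=\vp'(\sigma)+O(\delta),
\ee
and likewise for $c_2$. By \eqref{E1}, we have $c_i(x,0)=\pa_iU_0$ with a symmetric entire function $U_0$. If $U_0$ is not constant, then up to an additive constant $U_0=\chi(\sigma)\delta^m+O(\delta^{m+2})$, where $\chi\neq0$ and $m\geq4$ is even. The terms of order $\delta^{m-1}$ in \eqref{E2} at $u=0$ give
\be
-m(m-1)\vp'\chi=-2m\vp'\chi .
\ee
This forces $m=3$, which is impossible. Hence $U_0$ is constant.

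\medskip
\emph{The function $\zeta_0$ cannot be constant.} Suppose that it is. After subtracting a multiple of $\{\ ,\ \}_1$, we may assume that $\zeta_0=0$. If $\zeta=\chi(\sigma)\delta^m+O(\delta^{m+2})$ with $m\geq2$ and $\chi\neq0$, then \eqref{A1} gives $\vp\chi'+m\vp'\chi=0$. So $\chi\vp^m$ is a non-zero constant, although $\chi$ is entire and $\vp$ has a zero. Hence $\zeta=0$.

Now $g_1+g_2=(\vp_1-\vp_2)/\delta$, and the coefficient of $v$ in $[Y_1,Y_2]=0$ gives $\vp_1\pa_1g_2=\vp_2\pa_2g_1$. It follows that
\be
V(g_1-g_2)=(\vp_1\pa_1-\vp_2\pa_2)(g_1+g_2)=V\Bigl(\frac{\vp_1+\vp_2}{\delta}\Bigr).
\ee
Thus $R=g_1-g_2-(\vp_1+\vp_2)/\delta$ is a first integral of $V$. It is holomorphic away from the diagonal and has a pole along the diagonal.

Near $x=\infty$, choose a local coordinate $\eta$ such that $\int_\infty^xdx/\vp(x)=\eta^{k-1}$, and view $R$ as a function of $\eta_i=\eta(x_i)$. It is locally constant on each of the curves
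\be
\eta_1^{k-1}-\eta_2^{k-1}=\epsilon,\qquad\epsilon\neq0,\quad\eta_1\eta_2\neq0 .
\ee
Fix a small $\eta_1\neq0$. For much smaller $\epsilon$, take the solution $\eta_2$ close to $\eta_1$. Moving $\eta_1$ along a loop around exactly one root of $\eta_1^{k-1}=\epsilon$ multiplies $\eta_2$ by $\omega=e^{2\pi\mathrm i/(k-1)}$, and $\omega\neq1$ because $k\geq3$. Therefore $R(\eta_1,\eta_2)=R(\eta_1,\omega\eta_2)$. As $\epsilon\to0$, the left-hand side tends to infinity while the right-hand side stays bounded. This contradiction completes the proof.

\end{document}
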